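\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\par\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\par\medskip}

\newcommand{\R}{\mathbb R}
\newcommand{\kf}{\mathfrak k}
\newcommand{\As}{\mathsf A}
\newcommand{\D}{\mathcal D}
\newcommand{\lrc}{\mathbin{\lrcorner}}
\newcommand{\ls}{\lesssim}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of stability for the Yang-Mills heat equation with finite action}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of L. Gross solves the variational equation along a three dimensional
Yang-Mills heat flow of finite action, for initial data of Sobolev class $b\in[1/2,1)$.
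The solution is a strong solution plus a vertical one. We give a short proof.
The quadratic form of the augmented variational equation is controlled by the connection
in $L^3$, and so has no singularity at time zero. The estimates on the flow and on its
variation then come from the energy inequality for this one form. Uniqueness follows from
Gronwall's inequality for a penalized distance to the vertical vectors.
No earlier result on the Yang-Mills heat equation is used.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\kf$ be the Lie algebra of a compact Lie group, and let $A(t)$ be a time dependent
$\kf$ valued 1-form over a region in $\R^3$, with curvature $B=dA+\frac12[A\wedge A]$.
The Yang-Mills heat equation and its linearization, the variational equation, are
\begin{align}
-A'&=d_A^*B,                         \label{ym}\\
-v'&=d_A^*d_Av+[v\lrc B].            \label{ve}
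\end{align}
Equation \eqref{ym} was solved for $H_1$ initial data in \cite{CG1} and for data in the
critical space $H_{1/2}$ in \cite{G1}. For such data the curvature may blow up as
$t\downarrow0$. Moreover \eqref{ve} is degenerate. Every function $\alpha$ gives a
``vertical'' solution $d_{A(t)}\alpha$, which never becomes smoother.
The main theorem of Gross \cite[Theorem 2.10]{G2} says that each $v_0\in H_b$,
$1/2\le b<1$, nevertheless propagates continuously in $H_b$, and that the solution becomes
strong when a small vertical solution is subtracted. Our purpose is to prove this
theorem simply.

We keep the algebraic scheme of \cite{G2}, which linearizes the procedure of Zwanziger,
Donaldson and Sadun (ZDS) \cite{Z,Do,Sa}. One solves the augmented equation
\begin{equation}
-w'=(d_A^*d_A+d_Ad_A^*)w+[w\lrc B]                     \label{av}
\end{equation}
and puts $v(t)=w(t)+d_{A(t)}\int_0^t\psi(s)\,ds$, where $\psi=d_A^*w$.
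A closely related device was used by Oh and Tataru \cite{OT} over $\R^4$.
In \cite{G2} equation \eqref{av} is treated as a singular perturbation of a fixed heat
equation. This calls for a long list of initial behavior bounds on $A$, resting on
\cite{G1} and including $L^\infty$ bounds. There follow a contraction argument,
H\"older estimates, energy estimates of two orders, and separate $L^p$ estimates for the
curl and divergence of $v-w$. We replace all of this by three observations.

\smallskip
1. After one integration by parts the curvature disappears from the quadratic form of
\eqref{av}. What remains depends continuously on $A\in L^3$. So the theorem of
J.-L. Lions on time dependent forms solves \eqref{av} from time zero, globally, and under
all the boundary conditions at once.

2. Both $A'$ and $tw'$ solve this same equation, the latter with a source of the size of
$w$. The basic energy inequality therefore estimates them too.

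3. The function $\psi$ solves a scalar elliptic equation whose source is now under control.
This bounds $\psi$ in $H_2$, and the continuity of $v$ in $H_b$ follows from the Schwarz
inequality.
\smallskip

The uniqueness argument in \cite[Section 8.2]{G2} treats strong solutions of finite action
and uses an estimate deferred to a later paper. Ours needs no action hypothesis on $v$ and
covers almost strong solutions. It is a variant of the familiar passage to the horizontal
component; compare \cite[Remark 2.13]{G2}. A penalty term avoids the Green operator of
$d_A^*d_A$, and with it the question of irreducibility, which for the nonlinear flow is
discussed in \cite{St,CH}. We also obtain the second theorem of \cite{G2}, on the action of
the strong solution, including the Dirichlet case that is excluded there.

The general tools are classical. They are Lions' theorem \cite{Li}, the freezing of
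coefficients of Sobolevskii and Tanabe \cite{Ta}, Angenent's device of gaining a time
derivative by dilating time \cite{An}, and an elementary case of the interpolation method of
Lions and Peetre \cite{LP}. One feature of \cite{G2} is given up. Many of its intermediate
estimates have constants that depend only on the action of $A$, whereas ours depend on the
path $A(\cdot)$. This does not affect the statement of either theorem.

\section{Statement of results}

\subsection{Strong and almost strong solutions}

\begin{notation}\label{notSob}{\rm
Let $M$ be $\R^3$ or the closure of a bounded convex open set in $\R^3$ with smooth
boundary. All forms and functions take values in $\kf$, which carries an invariant inner
product. We write $(\cdot,\cdot)$ for the $L^2(M)$ inner product and for the dual pairings
that extend it. Put $[u\wedge \omega]=\sum[u_I,\omega_J]\,dx^I\wedge dx^J$, which is
symmetric on 1-forms, and let $[u\lrc\cdot\,]$ be the pointwise adjoint of
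$[u\wedge\cdot\,]$. Then
\[
d_A=d+[A\wedge\cdot\,],\qquad d_A^*=d^*+[A\lrc\cdot\,],\qquad
D_A:=d_A+d_A^*,\qquad D:=d+d^*.
\]
$H_1$ is the space of forms, of any degree, of Sobolev class $W^{1,2}$. If $M\ne\R^3$ they
are subject to $\omega_{norm}=0$ (Neumann case) or to $\omega_{tan}=0$ (Dirichlet case).

We use the following classical facts about the flat operator $D$; see \cite{Fr},
\cite[Chapter 5, Section 9]{Tay} and \cite{AM}. It is self-adjoint in $L^2$ with domain
$H_1$, and its graph norm is equivalent to the $W^{1,2}$ norm. The smooth compactly
supported forms in $H_1$ are dense in $H_1$. Put $J=1+D^2$ and define the scale $H_r$ by
$\|\omega\|_{H_r}=\|J^{r/2}\omega\|_2$. On $H_2$ this norm is equivalent to the $W^{2,2}$
norm. Sobolev's inequality, interpolation and duality give
\begin{equation}
H_1\subset L^6,\qquad H_{1/2}\subset L^3,\qquad L^{3/2}\subset H_{-1/2}.   \label{sob}
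\end{equation}
}\end{notation}

\begin{definition}{\rm
A {\it strong solution} of \eqref{ym} is a 1-form
$A\in C((0,\infty);H_1)\cap C^1((0,\infty);L^2)$ such that $B(t)\in H_1$ and \eqref{ym}
holds for every $t>0$. It has {\it finite $a$-action} if
$\int_0^1s^{-a}\|B(s)\|_2^2\,ds<\infty$.
}\end{definition}

\begin{notation}\label{standing}{\rm (Standing hypotheses)
As in \cite{G2}, $A$ is a strong solution of finite $a$-action for some $a\in[1/2,1)$, and
for each $s\ge0$ the map $t\mapsto A(t)-A(s)$ is continuous from $[0,\infty)$ into $L^3$.
Since $A(1)\in H_1\subset L^3$, the last condition is equivalent to
\begin{equation}
A\in C([0,\infty);L^3).                                   \label{L3}
\end{equation}
In all estimates $T<\infty$ is arbitrary and times are at most $T$. Constants, including
those implied by $\ls$, may depend on $M,\kf,A(\cdot),a,b$ and $T$.
}\end{notation}

\begin{definition}\label{defsol}{\rm
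For $t>0$ let $\D_t$ be the domain of the closure in $L^2$ of the operator $d_{A(t)}$ on
1-forms in $H_1$. On $\D_t$ this closure agrees with the distributional $d_{A(t)}$.
An {\it almost strong solution} of \eqref{ve} is a 1-form $v\in C([0,\infty);L^2)$ such
that, for every $t>0$,
\begin{itemize}
\item[a)] $v(t)\in\D_t$ and $d_{A(t)}v(t)\in H_1$,
\item[b)] $v'(t)$ exists in $L^2$ and \eqref{ve} holds.
\end{itemize}
It is a {\it strong solution} if also $v\in C((0,\infty);H_1)$. It is {\it vertical} if
$v(t)=d_{A(t)}\alpha$ for a fixed function $\alpha\in H_1$.
}\end{definition}

\begin{theorem}\label{main}
Let $A$ be as in Notation \ref{standing}. Let $1/2\le b<1$ and let $v_0\in H_b$ be a 1-form.

1. Equation \eqref{ve} has an almost strong solution $v$ with $v(0)=v_0$.

2. For every $\tau>0$ there is a vertical almost strong solution $d_{A(t)}\alpha_\tau$ for
which $v_\tau(t):=v(t)-d_{A(t)}\alpha_\tau$ is a strong solution. Its initial value is
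$v_0-d_{A(0)}\alpha_\tau$, and $\sup_{0\le t\le1}\|v(t)-v_\tau(t)\|_2\to0$ as
$\tau\downarrow0$.

3. $v$ is continuous from $[0,\infty)$ into $H_b$, and
$\sup_{t\le T}\|v(t)\|_{H_b}\ls\|v_0\|_{H_b}$.

4. An almost strong solution, and in particular a strong solution, is determined by its
initial value.
\end{theorem}

\begin{theorem}\label{action} $($Finite action$)$
Suppose in addition that $\max(a,b)>1/2$, and put $c=\min(a,b)$. Then
$\int_0^\tau t^{-c}\|v_\tau(t)\|_{H_1}^2\,dt<\infty$ for every $\tau>0$.
\end{theorem}

Both theorems are proved in Section \ref{secmain}.

\begin{remark}{\rm (Comparison of statements)
These theorems contain Theorems 2.10 and 2.15 of \cite{G2}. The spaces $H_b^{\As}$ used
there are the domains of $(1-\Delta_{\As})^{b/2}$, where $\Delta_{\As}$ is the covariant
Laplacian of $\As=A(T)$. Its form domain is $H_1$. Hence $H_b^{\As}$ and $H_b$ both equal
the interpolation space $[L^2,H_1]_b$ for $0\le b\le1$, with equivalent norms.
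In \cite{G2} Part 3 carries the hypothesis that $A(t)\in L^3$ for some $t>0$. Every strong
solution satisfies it, as is noted in \cite[Section 7.3]{G2}.
}\end{remark}

\subsection{The infinitesimal ZDS procedure}

\begin{notation}{\rm
For $t>0$ and 1-forms $u\in\D_t$, $\phi\in H_1$ put
\[
h_t(u,\phi)=(d_Au,d_A\phi)+(B,[u\wedge\phi]).
\]
Define a symmetric operator $L(t):H_1\to H_{-1}$ on 1-forms by
\begin{equation}
(L(t)u,\phi)=h_t(u,\phi)+(d_A^*u,d_A^*\phi).                      \label{defL}
\end{equation}
We interpret \eqref{av} as $w'+Lw=0$. A {\it weak solution} of $u'+Lu=f$ on $[s,T]$ is a
solution in $L^2(s,T;H_1)\cap W^{1,2}(s,T;H_{-1})$. This space is contained in
$C([s,T];L^2)$.
}\end{notation}

\begin{theorem}\label{thmw}
Let $0<b<1$ and $v_0\in H_b$. There is exactly one $w$ with $w(0)=v_0$ which is a weak
solution of $w'+Lw=0$ on every interval $[0,T]$. It lies in
$C((0,\infty);H_1)\cap C^1((0,\infty);L^2)$. The function
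\[
m(t):=\|w(t)\|_{H_1}+t^{1/2}\|w'(t)\|_2+t\|w'(t)\|_{H_1}
\]
satisfies
\begin{equation}
\int_0^Tt^{-b}m(t)^2\,dt\ls\|v_0\|_{H_b}^2.                        \label{m}
\end{equation}
\end{theorem}

\begin{theorem}\label{thmrec} $($Recovery$)$
Let $1/2\le b<1$, let $w$ be as in Theorem \ref{thmw} and put $\psi=d_A^*w$. The integral
$\alpha_t=\int_0^t\psi(s)\,ds$ converges in $H_1$, and
\begin{equation}
\|\alpha_t\|_{H_1}\ls t^{b/2}\|v_0\|_{H_b}.                        \label{alpha}
\end{equation}
For $\tau>0$ define
\begin{equation}
v(t)=w(t)+d_{A(t)}\alpha_t,\qquad
v_\tau(t)=w(t)+d_{A(t)}(\alpha_t-\alpha_\tau).                     \label{rec}
\end{equation}
Then $v$ is an almost strong solution of \eqref{ve} and $v_\tau$ is a strong solution.
Moreover $v\in C([0,\infty);H_b)$, $v(0)=v_0$ and $\|v(t)\|_{H_b}\ls\|v_0\|_{H_b}$.
\end{theorem}

Theorem \ref{thmw} is proved in Section \ref{secaug}, and Theorem \ref{thmrec} in
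Section \ref{secrec}.

\section{Solutions for the augmented equation}\label{secaug}

\subsection{The quadratic form}

We write $\|\cdot\|$ for the norm of an operator from $H_1$ to $H_{-1}$.

\begin{lemma}\label{lemform}
The following hold uniformly for $s,t\in[0,T]$.

$($i$)$ $D_{A(t)}$ is self-adjoint on $H_1$, and $\|D_{A(t)}\omega\|_2+\|\omega\|_2$ is
equivalent to $\|\omega\|_{H_1}$. In particular, if $\omega,g\in L^2$ and
$(\omega,D_A\chi)=(g,\chi)$ for all $\chi\in H_1$, then $\omega\in H_1$ and $D_A\omega=g$.

$($ii$)$ $L$ extends to $t=0$, with $\|L(t)\|\ls1$ and
\begin{align}
\|L(t)-L(s)\|&\ls\|A(t)-A(s)\|_3,                                  \label{lip}\\
(L(t)u,u)&\ge\tfrac12\|u\|_{H_1}^2-C\|u\|_2^2.                     \label{gard}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{L3} the set $A([0,T])$ is compact in $L^3$. It is therefore covered by finitely
many $L^3$ balls of any given radius with centers in $L^\infty$. Since $H_1\subset L^6$, it
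follows that for each $\epsilon>0$
\begin{equation}
\big\|\,|A(t)|\,|\omega|\,\big\|_2\le\epsilon\|\omega\|_{H_1}+C_\epsilon\|\omega\|_2,
\qquad 0\le t\le T.                                                \label{small}
\end{equation}
This and the Kato-Rellich theorem prove (i).

For 1-forms $u,\phi\in H_1$ an integration by parts gives
\[
(B,[u\wedge\phi])=(A,d^*[u\wedge\phi])+\tfrac12([A\wedge A],[u\wedge\phi]).
\]
There is no boundary term, because $A_{tan}=0$ in the Dirichlet case and
$[u\wedge\phi]_{norm}=0$ in the Neumann case. So, with $\cdot$ denoting multilinear products
with constant coefficients,
\[
(L(t)u,\phi)=(Du,D\phi)+\int_M\big(A\cdot u\cdot\nabla\phi+A\cdot\nabla u\cdot\phi
      +A\cdot A\cdot u\cdot\phi\big)\,dx.
\]
This formula also defines $L(0)$. H\"older's inequality gives the two norm bounds, and
\eqref{small} gives \eqref{gard}.
\end{proof}

Lions' theorem (\cite{Li}, or \cite[Chapter XVIII, Section 3]{DL}) applies to any bounded
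measurable family $L(t):H_1\to H_{-1}$ satisfying \eqref{gard}. It says that for
$f\in L^2(s,T;H_{-1})$ the equation $u'+Lu=f$ has exactly one weak solution with prescribed
$u(s)\in L^2$, and that $\frac{d}{dt}\|u\|_2^2=2(f-Lu,u)$. By \eqref{gard} and Gronwall's
inequality,
\begin{equation}
\|u(t)\|_2^2+\int_s^t\|u\|_{H_1}^2\ls\|u(s)\|_2^2+\int_s^t\|f\|_{H_{-1}}^2,
\qquad 0\le s\le t\le T.                                           \label{energy}
\end{equation}
Take $s=0$ and $0<b<1$. Integrate \eqref{energy} against the measure
$b\,t^{-1-b}dt+T^{-b}\delta_T$ on $(0,T]$, which gives the interval $[r,T]$ the mass
$r^{-b}$. The result is
\begin{equation}
\int_0^Tt^{-b}\big(t^{-1}\|u\|_2^2+\|u\|_{H_1}^2\big)\,dt
   \ls\int_0^Tt^{-b}\|f\|_{H_{-1}}^2\,dt\qquad\text{if }u(0)=0.    \label{weight}
\end{equation}

We will also need the Bianchi identities for $t>0$, in the form
\begin{equation}
d_AB=0,\qquad (d_A\omega,d_A^*\chi)=([B\wedge\omega],\chi)
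\quad\text{for }\omega,\chi\in H_1.                                \label{bianchi}
\end{equation}
They hold for smooth $A,\omega,\chi$, the boundary term vanishing because $\chi_{norm}=0$ or
$(d_A\omega)_{tan}=0$. The general case follows by approximation in $H_1$.

\subsection{Initial behavior of $A$}

Bounds of the following kind are known \cite{G1,CG2}. We derive them from \eqref{energy}.

\begin{theorem}\label{thmA}
$A\in C^1((0,\infty);L^3)$, and
\begin{gather}
t^{1/2}\|A'(t)\|_2+t\|A'(t)\|_{H_1}\ls\|B(t/4)\|_2\ls t^{-1/4},     \label{A1}\\
\|A'(t)\|_3\ls t^{-1},\qquad \|A(t)\|_{H_1}\ls t^{-1/4}.            \label{A2}
\end{gather}
\end{theorem}

The next lemma justifies differentiating \eqref{ym}.

\begin{lemma}\label{lemAprime}
$A'$ is a weak solution of $u'+Lu=0$ on every compact interval $I\subset(0,\infty)$, and
$\frac{d}{dt}\|B\|_2^2=-2\|A'\|_2^2$.
\end{lemma}

\begin{proof}
In this proof constants may depend on $I$. For a function $\xi\in H_1$, \eqref{ym} and
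\eqref{bianchi} give $(d_A\xi,A')=-([B,\xi],B)=0$. Thus $d_A^*A'=0$. Also $D_AB=-A'$, so $B$
is locally bounded in $H_1$ by Lemma \ref{lemform}.

Let $0<\delta\le1$, let a tilde denote evaluation at $t+\delta$, and put
$X=(\tilde A-A)/\delta$ and $Y=(\tilde B-B)/\delta$. Then $X(t)\in H_1$, $\|X\|_2\ls1$ on
$I$, and
\begin{equation}
dX=Y-\tfrac12[(A+\tilde A)\wedge X],\qquad
d^*X=-\frac1\delta\int_t^{t+\delta}[A\lrc A']\,ds.                 \label{DX}
\end{equation}
Since $A$ is locally bounded in $L^6$, this shows that $\|DX-Y\|_{3/2}\ls1$. By \eqref{sob},
\[
\|X\|_3\ls\|X\|_{H_{1/2}}\le\|X\|_2+\|DX\|_{H_{-1/2}}\ls1+\|Y\|_2.
\]
Next, $d_AX=Y-\frac\delta2[X\wedge X]$ and $d_{\tilde A}X=Y+\frac\delta2[X\wedge X]$, while
\eqref{ym} gives $\delta\,(X',X)=(B,d_AX)-(\tilde B,d_{\tilde A}X)$. Therefore
\begin{align*}
\tfrac12\tfrac{d}{dt}\|X\|_2^2+\|Y\|_2^2&=-\tfrac12(B+\tilde B,[X\wedge X])\\
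 &\ls\|B+\tilde B\|_6\|X\|_2\|X\|_3\ls1+\|Y\|_2.
\end{align*}
Integration shows that $Y$ is bounded in $L^2(I;L^2)$, and hence $X$ in $L^2(I;L^3)$,
uniformly in $\delta$. As $I$ is arbitrary, $A'\in L^2_{loc}((0,\infty);L^3)$. Now
\eqref{DX} bounds $DX$ in $L^2(I;L^2)$, and so $A'\in L^2(I;H_1)$.

Thus $A\in W^{1,2}(I;H_1)$ and $B'=d_AA'$, which gives the energy identity.
Differentiating $(A',\phi)=-(B,d_A\phi)$ we find $(A'',\phi)=-h_t(A',\phi)$ for
$\phi\in H_1$. This equals $-(LA',\phi)$, because $d_A^*A'=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Since $\|B\|_2$ is non-increasing and $a\ge1/2$, we have
$2t^{1/2}\|B(t)\|_2^2\le\int_0^ts^{-1/2}\|B(s)\|_2^2\,ds\ls1$. Fix $t$. Apply \eqref{energy}
to $A'$ and average over initial times $s\in[t/4,t/2]$ to find
\[
E^2:=\sup_{[t/2,t]}\|A'\|_2^2+\int_{t/2}^t\|A'\|_{H_1}^2
 \ls\frac1t\int_{t/4}^{t/2}\|A'\|_2^2\le\frac1t\|B(t/4)\|_2^2\ls t^{-3/2}.
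\]
As $\|A'\|_3^2\le\|A'\|_2\|A'\|_6$, it follows that
$\int_{t/2}^t\|A'\|_3^4\ls E^4\ls t^{-3}$. By \eqref{lip} and H\"older's inequality,
\[
\|L(t)-L(s)\|\ls t^{-3/4}(t-s)^{3/4},\qquad t/2\le s\le t.
\]
Now freeze the coefficients at time $t$. Duhamel's formula in $H_{-1}$ reads
\[
A'(t)=e^{-(t/2)L(t)}A'(t/2)+\int_{t/2}^te^{-(t-s)L(t)}\big(L(t)-L(s)\big)A'(s)\,ds.
\]
By Lemma \ref{lemform}(ii) and the spectral theorem, $e^{-\sigma L(t)}$ has norm
$\ls\sigma^{-1/2}$ from $L^2$ to $H_1$ and norm $\ls\sigma^{-1}$ from $H_{-1}$ to $H_1$.
Hence, by the Schwarz inequality,
\[
\|A'(t)\|_{H_1}\ls t^{-1/2}E+t^{-3/4}\int_{t/2}^t(t-s)^{-1/4}\|A'(s)\|_{H_1}\,ds
  \ls t^{-1/2}E.
\]
This proves \eqref{A1}. The first bound in \eqref{A2} follows by interpolation, and the
second by integration over $[t,T]$. Finally, $A'$ is continuous into $L^2$ and locally
bounded in $L^6$. So it is continuous into $L^3$.
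\end{proof}

\subsection{Existence and finite $b$-action}

\begin{proof}[Proof of Theorem \ref{thmw}]
Lions' theorem gives existence and uniqueness. Let $u(t)=e^{-tJ}v_0$. The spectral theorem
gives $\int_0^\infty t^{-b}\|u\|_{H_1}^2\,dt=2^{b-1}\Gamma(1-b)\|v_0\|_{H_b}^2$.
The difference $z=w-u$ is a weak solution of $z'+Lz=(J-L)u$ with $z(0)=0$. So \eqref{weight}
yields
\begin{equation}
\int_0^Tt^{-b}\|w\|_{H_1}^2\,dt\ls\|v_0\|_{H_b}^2.                  \label{w0}
\end{equation}

To estimate $w'$ we dilate time. For $\mu\in[1/2,2]$, $\mu\ne1$, put $w_\mu(t)=w(\mu t)$ and
$y_\mu=(w_\mu-w)/(\mu-1)$. Then
\[
y_\mu'+Ly_\mu=-G_\mu w_\mu,\qquad y_\mu(0)=0,\qquad
G_\mu(t):=\frac{\mu L(\mu t)-L(t)}{\mu-1}.
\]
$L$ is a continuous quadratic polynomial in $A\in L^3$. So by Theorem \ref{thmA} it is $C^1$
on $(0,\infty)$, with $t\|L'(t)\|\ls1$. Consequently the $G_\mu(t)$ are uniformly bounded,
and for each $t>0$ they converge to $L(t)+tL'(t)$ as $\mu\to1$. Also $w_\mu\to w$ in
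$L^2(0,T;H_1)$. Hence $G_\mu w_\mu\to(L+tL')w$ in $L^2(0,T;H_{-1})$. By \eqref{energy},
$y_\mu$ converges in $C([0,T];L^2)$ to the weak solution of
\[
y'+Ly=-(L+tL')w,\qquad y(0)=0.
\]
This means that $w\in C^1((0,T];L^2)$ and $tw'=y$. The source has $H_{-1}$ norm
$\ls\|w\|_{H_1}$. So \eqref{weight} and \eqref{w0} give \eqref{m}. In particular $w'$ is
locally integrable into $H_1$ on $(0,\infty)$, and $w$ is continuous there into $H_1$.
\end{proof}

By continuity, the equation $w'+Lw=0$ holds at every $t>0$.

\section{Initial behavior of $\psi$}

\begin{theorem}\label{thmpsi}
Let $w$ be as in Theorem \ref{thmw}. Then $\psi=d_A^*w$ lies in $C((0,\infty);H_1)$, and for
almost every $t$
\begin{equation}
\|\psi(t)\|_2+t^{1/2}\|\psi(t)\|_{H_1}+t\|\psi(t)\|_{H_2}\ls m(t).   \label{psi}
\end{equation}
\end{theorem}

We need two lemmas, each concerning a fixed time. For a function $\xi\in H_2$ the
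Gagliardo-Nirenberg inequalities bound $\|\xi\|_\infty+\|\nabla\xi\|_3$ by a multiple of
$\|\xi\|_{H_2}^{3/4}\|\xi\|_2^{1/4}$. Multiplication by a function preserves the boundary
conditions. So for $\phi\in H_1$ the product rule gives
\begin{equation}
\|[\phi,\xi]\|_{H_1}+\big\|\,|\phi|\,|\nabla\xi|\,\big\|_2
   \ls\|\phi\|_{H_1}\|\xi\|_{H_2}^{3/4}\|\xi\|_2^{1/4}.             \label{prod}
\end{equation}
In particular $(t,\xi)\mapsto d_{A(t)}\xi$ is continuous from $(0,\infty)\times H_2$ into
$H_1$. By \eqref{L3}, the operator $d_{A(t)}:H_1\to L^2$ and its adjoint
$d_{A(t)}^*:L^2\to H_{-1}$ are norm continuous on $[0,\infty)$.

\begin{lemma}\label{lemS} $($The scalar Laplacian$)$
On functions, $S_t=1+d_{A(t)}^*d_{A(t)}$ is an isomorphism from $H_1$ onto $H_{-1}$, and its
inverse is norm continuous in $t\ge0$. For $t>0$ it maps $H_2$ onto $L^2$, and for
$\xi\in H_2$
\begin{align}
\|\xi\|_{H_2}&\ls\|S_t\xi\|_2+t^{-1}\|\xi\|_2,                      \label{ell}\\
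\|d_{A(t)}\xi\|_{H_1}&\ls\|\xi\|_{H_2}+t^{-1}\|\xi\|_2.             \label{dA}
\end{align}
\end{lemma}

\begin{proof}
The first assertion follows from Lemma \ref{lemform}(i) and the Lax-Milgram lemma.
For $\xi\in H_2$ we have $(S_t-J)\xi=d_A^*[A,\xi]+[A\lrc d\xi]$. By \eqref{prod} and
\eqref{A2}, for any $\epsilon>0$,
\[
\|(S_t-J)\xi\|_2+\|[A,\xi]\|_{H_1}\le Ct^{-1/4}\|\xi\|_{H_2}^{3/4}\|\xi\|_2^{1/4}
  \le\epsilon\|\xi\|_{H_2}+C_\epsilon t^{-1}\|\xi\|_2.
\]
This gives \eqref{ell} and \eqref{dA}. By the Kato-Rellich theorem $S_t$ is self-adjoint on
$H_2$. It is onto because $S_t\ge1$.
\end{proof}

\begin{lemma}\label{lemvert} $($Vertical vectors$)$
If $t>0$ and $\xi\in H_1$ is a function, then $d_A\xi\in\D_t$ and
\begin{equation}
h_t(d_A\xi,\phi)=-([A',\xi],\phi)\qquad\text{for all 1-forms }\phi\in H_1.  \label{vert}
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $\xi\in H_2$. Then $d_A\xi$ and $[\xi,\phi]$ lie in $H_1$, and
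$d_Ad_A\xi=[B,\xi]$. By invariance of the inner product and \eqref{ym},
\begin{align*}
h_t(d_A\xi,\phi)&=\big(B,[\xi,d_A\phi]+[d_A\xi\wedge\phi]\big)=(B,d_A[\xi,\phi])\\
 &=-(A',[\xi,\phi])=-([A',\xi],\phi).
\end{align*}
Since $B$ and $A'$ lie in $L^3$, the forms $d_A\xi$, $[B,\xi]$ and $[A',\xi]$ depend
continuously in $L^2$ on $\xi\in H_1$. The lemma follows because $H_2$ is dense in $H_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmpsi}]
Pair the equation $w'+Lw=0$ with $d_A\xi$, where $\xi\in H_2$. By \eqref{defL},
\eqref{vert} and the symmetry of $h_t$,
\[
(\psi,S_t\xi)=(g,\xi),\qquad\text{where}\quad g=\psi-d_A^*w'+[A'\lrc w].
\]
(This is the weak form of an identity used in \cite[Section 5.3]{G2}.)
Since $(g,\xi)=(S_t^{-1}g,S_t\xi)$ and $S_tH_2=L^2$, we conclude that $\psi=S_t^{-1}g$.
By Theorems \ref{thmw} and \ref{thmA}, $g$ is continuous from $(0,\infty)$ into $H_{-1}$.
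So $\psi$ is continuous into $H_1$.

Clearly $\|\psi\|_2\ls m$. Whenever $m(t)<\infty$, \eqref{A2} gives
\[
\|g\|_2\ls\|w\|_{H_1}+\|w'\|_{H_1}+\|A'\|_3\|w\|_6\ls m/t.
\]
Hence $\psi\in H_2$ and $\|\psi\|_{H_2}\ls m/t$, by Lemma \ref{lemS}. The remaining bound
follows from $\|\psi\|_{H_1}^2\le\|\psi\|_2\|\psi\|_{H_2}$.
\end{proof}

\section{Recovery of $v$ from $w$}\label{secrec}

Theorem \ref{thmrec} needs one lemma for the initial value and one for the differential
equation.

\begin{lemma}\label{lemJ}
For $0<b<1$ and measurable $f:(0,T)\to H_1$,
\[
\Big\|\int_0^Tf(s)\,ds\Big\|_{H_b}^2
 \ls\int_0^T\big(s^{1-b}\|f(s)\|_2^2+s^{2-b}\|f(s)\|_{H_1}^2\big)\,ds
\]
whenever the right side is finite.
\end{lemma}

\begin{proof}
Represent $J$ as multiplication by a function $\lambda\ge1$ on some $L^2$ space. At almost
every point the Schwarz inequality gives
\[
\Big|\int_0^Tf\,ds\Big|^2\le\int_0^\infty\frac{s^{b-1}\,ds}{1+s\lambda}\
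        \int_0^Ts^{1-b}(1+s\lambda)|f|^2\,ds.
\]
The first factor is a constant times $\lambda^{-b}$. Multiply by $\lambda^b$ and integrate.
\end{proof}

\begin{lemma}\label{lemreg}
Let $t>0$, $u\in\D_t\cap L^3$ and $g\in L^2$. Suppose that $h_t(u,\phi)=(g,\phi)$ for all
1-forms $\phi\in H_1$. Then $d_Au\in H_1$ and $d_A^*d_Au+[u\lrc B]=g$.
\end{lemma}

\begin{proof}
For a 1-form $\phi$ and a 3-form $\chi$ in $H_1$ we have
\[
(d_Au,d_A\phi)=(g-[u\lrc B],\phi),\qquad (d_Au,d_A^*\chi)=([B\wedge u],\chi).
\]
The second identity is \eqref{bianchi}, which extends from $H_1$ to $\D_t$ because
$|B||\chi|\in L^2$. Since $B\in L^6$ and $u\in L^3$, both $[u\lrc B]$ and $[B\wedge u]$ lie
in $L^2$. Now apply Lemma \ref{lemform}(i) to $\omega=d_Au$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmrec}]
By \eqref{psi}, \eqref{m} and the Schwarz inequality,
\[
\int_0^t\big(\|\psi\|_{H_1}+\|w'\|_2\big)\,ds\ls\int_0^ts^{-1/2}m(s)\,ds
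   \ls t^{b/2}\|v_0\|_{H_b}.
\]
This proves \eqref{alpha}. It also shows that $v$ and $v_\tau$ are continuous from
$[0,\infty)$ into $L^2$, and that $v(0)=v_0$.

\smallskip
{\it Continuity in $H_b$.} For $0\le t\le T$ write
\[
v(t)-v_0=\int_0^Tf_t(s)\,ds,\qquad
f_t(s)=1_{\{s<t\}}\big(w'(s)+d_{A(t)}\psi(s)\big).
\]
Since $t^{-1}\le s^{-1}$ on the support of $f_t$, \eqref{psi} and \eqref{dA} give
\[
s^{1-b}\|f_t(s)\|_2^2+s^{2-b}\|f_t(s)\|_{H_1}^2\ls s^{-b}m(s)^2.
\]
The right side is integrable and does not depend on $t$. Lemma \ref{lemJ} therefore gives
$\|v(t)\|_{H_b}\ls\|v_0\|_{H_b}$. If $t\to t_0\ge0$, then $f_t(s)\to f_{t_0}(s)$ in $H_1$ for
almost every $s$. (When $t_0=0$, $f_t(s)$ is eventually zero.) Lemma \ref{lemJ} and
dominated convergence now show that $v(t)\to v(t_0)$ in $H_b$.

\smallskip
{\it Continuity of $v_\tau$ in $H_1$.} By \eqref{psi}, $\psi$ is locally integrable from
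$(0,\infty)$ into $H_2$. So $\alpha_t-\alpha_\tau$ is continuous into $H_2$ for $t>0$, and
$v_\tau\in C((0,\infty);H_1)$.

\smallskip
{\it The differential equation.} Let $u=w+d_A\eta$, where $\eta(t)$ is either $\alpha_t$ or
$\alpha_t-\alpha_\tau$. On $(0,\infty)$ the functions $w$, $\eta$ and $A$ are $C^1$ into
$L^2$, $H_1$ and $L^3$ respectively. So $u$ is $C^1$ into $L^2$, and
$u'=w'+d_A\psi+[A',\eta]$. Lemma \ref{lemvert} shows that $u(t)\in\D_t$ and that, for every
$t>0$ and $\phi\in H_1$,
\[
(u',\phi)=-(Lw,\phi)+(d_A^*w,d_A^*\phi)-h_t(d_A\eta,\phi)=-h_t(u,\phi).
\]
In both cases $u(t)\in H_b\subset L^3$, because $b\ge1/2$. By Lemma \ref{lemreg},
$d_Au\in H_1$ and \eqref{ve} holds for every $t>0$.
\end{proof}

\section{Proofs of the main theorems}\label{secmain}

\subsection{Existence}

\begin{proof}[Proof of Theorem \ref{main}, Parts 1, 2 and 3]
Take $v$, $v_\tau$ and $\alpha_\tau$ from Theorem \ref{thmrec}. That theorem contains Parts
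1 and 3, and says that $v_\tau$ is a strong solution. The difference
$v(t)-v_\tau(t)=d_{A(t)}\alpha_\tau$ is an almost strong solution by linearity. Finally
\eqref{alpha} gives
$\sup_{0\le t\le1}\|d_{A(t)}\alpha_\tau\|_2\ls\tau^{b/2}\|v_0\|_{H_b}$ for $\tau\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{action}]
Take $T=\tau$. We use Hardy's inequality
\[
\int_0^\tau t^{-\beta}\Big(\int_t^\tau g(s)\,\frac{ds}{s}\Big)^2dt
  \le\frac4{(1-\beta)^2}\int_0^\tau t^{-\beta}g(t)^2\,dt,\qquad\beta<1.
\]
With $\beta=a$ and $g(s)=s\|A'(s)\|_{H_1}\ls\|B(s/4)\|_2$ it shows that
\begin{equation}
\int_0^\tau t^{-a}\|A(t)\|_{H_1}^2\,dt<\infty.                      \label{Aact}
\end{equation}
For $t<\tau$ we have $v_\tau(t)=w(t)-\int_t^\tau\big(d\psi(s)+[A(t),\psi(s)]\big)\,ds$.
So \eqref{psi} and \eqref{prod} give
\[
\|v_\tau(t)\|_{H_1}\ls m(t)+\int_t^\tau m(s)\,\frac{ds}s
     +\|A(t)\|_{H_1}\int_t^\tau s^{-3/4}m(s)\,ds.
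\]
The first two terms are square integrable against $t^{-b}dt$, by \eqref{m} and Hardy's
inequality. By \eqref{m} again, the square of the last integral is at most a constant times
$\int_t^\tau s^{b-3/2}ds$. If $b>1/2$ this is bounded. If $b=1/2$, then $c=1/2<a$ and it
equals $\log(\tau/t)\ls t^{c-a}$. In both cases \eqref{Aact} completes the proof.
\end{proof}

\subsection{Uniqueness}

\begin{proof}[Proof of Theorem \ref{main}, Part 4]
Let $v$ be an almost strong solution with $v(0)=0$. Define
\[
N(t)=\min_{\xi\in H_1}\big(\|v(t)-d_{A(t)}\xi\|_2^2+\|\xi\|_2^2\big).
\]
The minimum is attained at the function $\xi=S_t^{-1}d_{A(t)}^*v(t)$. So $N$ is continuous
on $[0,\infty)$ by Lemma \ref{lemS}, and $N(0)=0$.

Fix $t>0$, let $\xi$ be the minimizer at time $t$, and put $u=v(t)-d_{A(t)}\xi$. Then
$(u,d_A\zeta)=(\xi,\zeta)$ for all functions $\zeta\in H_1$. Also $u\in\D_t$ by Lemma
\ref{lemvert}, so that $(u,d_A^*\chi)=(d_Au,\chi)$ for all 2-forms $\chi\in H_1$. By Lemma
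\ref{lemform}(i), $u\in H_1$ and $d_A^*u=\xi$.

Keep $\xi$ fixed and put $F(s)=\|v(s)-d_{A(s)}\xi\|_2^2+\|\xi\|_2^2$. Then $N\le F$, with
equality at $s=t$. So the upper right Dini derivative of $N$ at $t$ is at most $F'(t)$.
By \eqref{ve}, \eqref{vert} and \eqref{gard},
\[
F'(t)=2(v'-[A',\xi],u)=-2h_t(u,u)=-2(Lu,u)+2\|\xi\|_2^2\le CN(t),
\]
with $C$ independent of $t\in(0,T]$. Hence the continuous function $e^{-Ct}N(t)$ is
non-increasing on $[0,T]$, and $N=0$. This forces $\xi=0$ and $u=0$. Therefore $v(t)=0$.
\end{proof}

\end{document}
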